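# Refined half-space depth for heavy, light and bounded tails: optimal rates and the exact range of consistency

Claude

*Autonomous unpublished manuscript*

**Abstract.** The empirical half-space depth vanishes outside the convex hull of the sample. Einmahl, Li and Liu (2015) extended it by extreme value extrapolation. They proved uniform ratio consistency for multivariate regularly varying distributions in fixed dimension. We give an affine invariant version of their estimator, with a finite-sample error bound that holds for every extreme value index. We then determine the minimax rate beyond the sample, and hence the exact range of estimable depths, in four settings: heavy tails, exponential tails, bounded tails with index above $-2/(d+3)$, and a nonparametric class containing the normal distributions. For heavy tails the dimension $d$ may grow with the sample size, and the rate is sharp in $d$ as well.

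## 1. Introduction

A depth function ranks the points of $\mathbb R^d$ from the center of a distribution outward. The best known example is the half-space depth of Tukey (1975). In applications such as control charts [Liu (1995)] the points of interest have very small depth, and few or no observations lie near them.

Let $X,X_1,\dots,X_n$ be i.i.d. with distribution $P$ on $\mathbb R^d$, and let $P_n$ be the empirical measure. We assume throughout that hyperplanes have probability zero. With $S_u(y)=\mathbb P(u^TX\ge y)$, the half-space depth is
$$D(x)=\inf_{u\ne0}S_u(u^Tx).$$
Its empirical version $D_n$ is zero outside the convex hull of the data. We judge an estimator $R$ by its relative error down to depth $\delta$,
$$\mathcal L_\delta(R)=\sup_{x:\,D(x)\ge\delta}\left|\frac{R(x)}{D(x)}-1\right|,$$
and are mainly interested in $\delta\le1/n$.

Einmahl, Li and Liu (2015), henceforth ELL, extrapolate the tail of each projection from its $k$ largest values. Their main result, Theorem 2, states that $\mathcal L_{\delta_n}\to0$ in probability if $\log(n\delta_n)=o(\sqrt k)$. It assumes that $d$ is fixed, that $P$ is multivariate regularly varying with an asymptotically Pareto tail in every direction, and that the extreme value index $\gamma>0$ is estimated at rate $k^{-1/2}$. It gives no rate. It also excludes light tails, such as the bivariate normal distribution of their simulations.

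Later theory beyond the sample has kept to heavy tails or to elliptical models. He and Einmahl (2017) estimate extreme depth regions under regular variation, and Pere, Ilmonen and Viitasaari (2024) treat heavy-tailed elliptical laws. The illumination depth of Nagy and Dvořák (2021) is affine invariant, but it recovers the half-space depth through elliptical symmetry. Singha, Kratz and Vadlamani (2025) prove ratio consistency of $D_n$ for light tails, within the data hull. Extrapolation of directional quantiles is also proposed by Kong and Mizera (2012) and by Mackay and de Hauteclocque (2023). Lower bounds for univariate heavy tails go back to Hall and Welsh (1984); see also Novak (2014).

The goal of this paper is to remove the restriction to heavy tails and to find the best possible accuracy. We prove one error bound for all $\gamma\in\mathbb R$ and all $d$, which implies the conclusion of ELL under their conditions. We then obtain matching upper and lower rates. They show that the cost of having infinitely many directions depends on the tail. The effective sample size is $n/d$ for the shape of heavy-tailed contours, $n/\log\log n$ for exponential tails, and $n/\log n$ for bounded tails. For normal-like tails, consistency is possible exactly when $\log(n\delta_n)=o(\sqrt{\log n})$.

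Section 2 defines the estimator and states the results. Section 3 draws consequences, and Section 4 lists what remains open. The proofs are in Section 5.

## 2. Methodology and main results

### 2.1. A bound for all tails

Put $h_\gamma(s)=\int_0^se^{\gamma t}dt$. A generalized Pareto variable with index $\gamma$ exceeds $h_\gamma(s)$ with probability $e^{-s}$. Let $k<n$ be even, let $p=k/n$, and let $\hat\gamma$ be an estimator of the index. Write $W_{u,j}$ for the $j$th largest of the $u^TX_i$, and define
$$\hat Q_u(s)=W_{u,k}+\frac{W_{u,k/2}-W_{u,k}}{h_{\hat\gamma}(\log2)}\,h_{\hat\gamma}(s),\qquad s\ge0.$$
For $y\le W_{u,k}$, let $\hat S_u(y)$ be the fraction of the $u^TX_i$ that are at least $y$. For $y=\hat Q_u(s)>W_{u,k}$, let $\hat S_u(y)=pe^{-s}$. For all other $y$, let $\hat S_u(y)=0$. The refined depth is
$$R_n(x)=\inf_{u\neq0}\hat S_u(u^Tx).$$
This is a variant of the estimator that ELL use in their simulation for the bivariate normal distribution. It equals $D_n$ where $D_n\ge p$, and its upper level sets are convex. It is exactly affine invariant whenever $\hat\gamma$ is.

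Extrapolation magnifies errors by the factors
$$\kappa_\gamma(s)=1+\int_0^se^{-\gamma t}dt,\qquad w_\gamma(s)=1+\int_0^s(s-t)e^{-\gamma t}dt .$$
As $s\to\infty$, their orders are $1$ and $s$ if $\gamma>0$, and $s$ and $s^2$ if $\gamma=0$. Both are of order $e^{|\gamma|s}$ if $\gamma<0$. The sampling error is measured by
$$\Delta=\sup\big\{|P_n(H)/P(H)-1|:\ H\text{ a closed half-space},\ P(H)\ge p/8\big\}.$$

**Theorem 1.** *Let $|\gamma|\le\Gamma$, $\eta>0$, $0<\delta\le p$ and $L=\log(p/\delta)$. Suppose that for every $u\neq 0$ there are $b_u\in\mathbb R$ and $a_u>0$ with*
$$\big|\log S_u(b_u+a_uh_\gamma(s))-\log p+s\big|\le\eta\,\kappa_\gamma(s\vee0),\qquad-1\le s\le L+1.\tag{1}$$
*Put $E=\kappa_\gamma(L)(\eta+\Delta)+w_\gamma(L)|\hat\gamma-\gamma|$. There are constants $c,C>0$, depending only on $\Gamma$, such that*
$$\mathcal L_\delta(R_n)\le CE\quad\text{on the event }\{E\le c\}.$$

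**Remark 1.** Under the conditions of ELL's Theorem 2, their Lemma 1 gives $y^{1/\gamma}S_u(y)\to g(u)$ uniformly over unit vectors, with $\inf g>0$. So (1) holds with $b_u=(g(u)/p)^\gamma$, $a_u=\gamma b_u$ and $\eta\to0$. Their proof also shows that $\Delta\to0$ in probability. Hence $E=o_p(1)+O_p(L/\sqrt k)$, and their conclusion follows for the present $R_n$.

**Remark 2.** The proof treats each direction separately. Thus $\gamma$ and $\hat\gamma$ may depend on $u$, provided $E$ is replaced by its supremum over $u$.

### 2.2. Rates of convergence

We use a version, uniform in the direction, of the usual second-order neighborhoods of the generalized Pareto laws. Let $\mathcal P_d(I,\beta,M)$, with $\beta>0$, consist of the distributions for which there exist $\gamma\in I$, $\mu\in\mathbb R^d$ and a norm $\|\cdot\|$ with the following property. Whenever $\|u\|=1$, there are $a_u\in[1/M,M]$ and $b_u\in[-M,M]$ such that
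$$\big|e^sS_u(u^T\mu+b_u+a_uh_\gamma(s))-1\big|\le Me^{-\beta s},\qquad s\ge0.\tag{2}$$
The class is affine invariant because the norm is arbitrary. Examples are the multivariate $t$ laws ($\gamma>0$), the multivariate Laplace law ($\gamma=0$), and the densities proportional to $(1-|x|^2)_+^a$, for which $\gamma=-2/(2a+d+1)$. Here $|\cdot|$ is the Euclidean norm.

Normal distributions do not satisfy (2). To cover them, let $\mathcal N_d(M)$, $M\ge2$, consist of the nonsingular affine images of densities $e^{-V}$ for which $V-|x|^2/2$ and $M|x|^2/2-V$ are convex.

Let $\delta_n\le1/n$. We consider four cases, each with a threshold $p_n$ and a rate $r_n$.

**(H) Heavy tails.** The class is $\mathcal P_d(I,\beta,M)$, where $I\subset(0,\infty)$ is a nondegenerate compact interval and $d=d_n\ge1$ is arbitrary:
$$p_n=(d/n)^{1/(2\beta+1)},\qquad r_n=p_n^\beta+n^{-\beta/(2\beta+1)}\log(1/\delta_n).$$

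**(E) Exponential tails.** The class is $\mathcal P_d(\{0\},\beta,M)$, with $d\ge2$ fixed:
$$p_n=(n^{-1}\log\log n)^{1/(2\beta+1)},\qquad r_n=p_n^\beta\log(1/\delta_n).$$

**(B) Bounded tails.** The class is $\mathcal P_d(\{\gamma\},\beta,M)$, with $\gamma<0$ and $d\ge2$ fixed:
$$p_n=(n^{-1}\log n)^{1/(2\beta+1)},\qquad r_n=p_n^\beta(p_n/\delta_n)^{|\gamma|}.$$

**(N) Normal-like tails.** The class is $\mathcal N_d(M)$, with $d$ fixed and $\delta_n\le1/(n\log n)$:
$$p_n=n^{-1}\log^3n,\qquad r_n=\log^2(n\delta_n)/\log n.$$

In (E) and (N) we take $\hat\gamma=0$. In (H) and (B) we apply the estimator of Pickands (1975) to a single projection. Let $U$ be normal to the hyperplane through $X_1,\dots,X_d$, pointing toward $X_{d+1}$. Let $Y_j$ be the $j$th largest of the $U^TX_i$, $i>d+1$, and set
$$\hat\gamma=\log_2\frac{Y_{k_0}-Y_{2k_0}}{Y_{2k_0}-Y_{4k_0}},\qquad k_0\asymp n^{2\beta/(2\beta+1)}.$$
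This choice is affine invariant.

**Theorem 2.** *In each of the four cases, if $r_n\to0$ and $k\asymp np_n$, then $\mathcal L_{\delta_n}(R_n)=O_p(r_n)$, uniformly over the class.*

### 2.3. Optimality

**Theorem 3.** *Consider any of the four cases. In (H), (E) and (B), let $M$ be a sufficiently large constant. In (B), assume $\gamma>-2/(d+3)$. Then there is $c>0$ such that, for all large $n$ and every estimator $R$,*
$$\sup_P\ \mathbb P\big(\mathcal L_{\delta_n}(R)\ge c\,(r_n\wedge1)\big)\ge\tfrac14 ,$$
*where the supremum is over the class. In (H), neither $c$ nor the required size of $M$ depends on $d$.*

**Remark 3.** In (H), the first term of $r_n$ is the cost of learning the shape of the contours, and the second is the cost of learning $\gamma$. Only the first involves $d$, and it carries no logarithmic factor. For fixed $d$ the rate is the familiar univariate one.

**Remark 4.** For $d=1$ we have $\Delta=O_p(k^{-1/2})$. Theorem 1 then gives the rates of (E) and (B) with the factors $\log\log n$ and $\log n$ removed from $p_n$. By Theorem 3, these factors cannot be avoided once $d\ge2$.

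## 3. Impact on applications

### 3.1. The range of estimable depths

Theorems 2 and 3, with the monotonicity of $\mathcal L_\delta$ in $\delta$, give the following.

**Corollary.** *Let $\delta_n\le1/n$, and let $M$ and $\gamma$ be as in Theorem 3. An estimator with $\mathcal L_{\delta_n}\to0$ in probability, uniformly over the class, exists if and only if:*

- *in (H), $d=o(n)$ and $\log(1/\delta_n)=o(n^{\beta/(2\beta+1)})$;*
- *in (E), $\log(1/\delta_n)=o\big((n/\log\log n)^{\beta/(2\beta+1)}\big)$;*
- *in (B), $\delta_n\,(n/\log n)^{(1+\beta/|\gamma|)/(2\beta+1)}\to\infty$;*
- *in (N), $\log(n\delta_n)=o(\sqrt{\log n})$.*

*Whenever such an estimator exists, $R_n$ is one.*

### 3.2. Depth contours and control charts

Suppose that $E\le c$ and $\epsilon=CE<1$ in Theorem 1. Its proof shows that $|\hat S_u(y)/S_u(y)-1|\le\epsilon$ whenever $S_u(y)\ge\delta$. Since $S_u$ is continuous and $\hat S_u$ is monotone, $D(x)<\delta$ implies $R_n(x)\le(1+\epsilon)\delta$. Hence, for all $t>(1+\epsilon)\delta$,
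$$\{D\ge t/(1-\epsilon)\}\subset\{R_n\ge t\}\subset\{D\ge t/(1+\epsilon)\}.$$
A control chart that signals when $R_n<t$ therefore has a false alarm rate between those of the charts based on the true depth with limits $t/(1+\epsilon)$ and $t/(1-\epsilon)$.

## 4. Concluding remarks

Fitting a tail in each direction is rate optimal in all the settings of Theorem 3. Three questions remain open.

First, for $\gamma\le-2/(d+3)$ we have the upper bound but no matching lower bound. For $d=1$ this threshold is $-1/2$, where endpoint estimation ceases to be regular. Below it we expect that smoothing along the boundary of the support does better.

Second, for light and bounded tails our rates are sharp only in fixed dimension, and in (E) the index is taken as known.

Third, the choice of $k$ depends on $\beta$, and we have not studied data-driven choices.

## 5. Proofs

The letters $c$ and $C$ denote positive constants that may change from line to line. Where measurability is in doubt, probabilities are outer probabilities.

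**Proof of Theorem 1.** Drop the subscript $\gamma$ from $h,\kappa,w$. For $s\ge0$,
$$\kappa(s)=1+e^{-\gamma s}h(s),\qquad w(s)=1+e^{-\gamma s}\int_0^ste^{\gamma t}dt.$$
Both functions are increasing and grow by at most a constant factor over a unit interval. Moreover $e^{-\gamma s}\le C\kappa(s)$ and $s+\kappa(s)\le Cw(s)$.

Fix $u$. After an affine change of scale, $b_u=0$ and $a_u=1$. Put $\xi=\eta+\Delta$ and $\zeta=|\hat\gamma-\gamma|$. For $|s|\le1$, (1) gives $S_u(h(s))\ge p/8$. So the fraction of projected data at or above $h(s)$ is $pe^{-s+O(\xi)}$. Taking $s=\pm C\xi$ and $s=\log2\pm C\xi$ yields
$$W_{u,k}=O(\xi),\qquad W_{u,k/2}=h(\log2)+O(\xi).$$
Hence $\hat Q_u(s)=O(\xi)+(1+O(\xi+\zeta))h_{\hat\gamma}(s)$, with a positive coefficient of $h_{\hat\gamma}$.

Since $\zeta(L+1)\le CE\le1$, for $0\le s\le L+1$ we have
$$h_{\hat\gamma}(s)\le Ch(s),\qquad |h_{\hat\gamma}(s)-h(s)|\le C\zeta\int_0^ste^{\gamma t}dt.$$
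Therefore
$$e^{-\gamma s}|\hat Q_u(s)-h(s)|\le C\big(\xi\kappa(s)+\zeta w(s)\big)\le CE.$$
As $h'(s)=e^{\gamma s}$, the point $\hat Q_u(s)$ lies between $h(s-CE)$ and $h(s+CE)$. By (1),
$$S_u(\hat Q_u(s))=pe^{-s+O(E)},\qquad0\le s\le L+\tfrac12 .$$

In particular $S_u(\hat Q_u(L+\frac12))<\delta$. So every $y>W_{u,k}$ with $S_u(y)\ge\delta$ equals $\hat Q_u(s)$ for some $s<L+\frac12$, and then $|\hat S_u(y)/S_u(y)-1|\le CE$. For $y\le W_{u,k}$ we have $S_u(y)\ge p/8$, and the relative error is at most $\Delta$.

Finally, if $D(x)\ge\delta$, then $S_u(u^Tx)\ge\delta$ for every $u$. Taking infima over $u$ completes the proof. ∎

The proof of Theorem 2 needs a bound on $\Delta$. Related uniform bounds for marginals, under different assumptions, are given by Bartl and Mendelson (2023).

**Lemma 1.** *Under the conditions of Theorem 2, uniformly over the class, $\Delta=O_p(p_n^\beta)$ in (H), (E) and (B), and $\Delta=O_p(1/\log n)$ in (N).*

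*Proof.* Put $N=n/d$, which tends to infinity. We use the relative deviation inequalities of Vapnik and Chervonenkis [Boucheron, Bousquet and Lugosi (2005), Theorem 5.1]. If a class of sets has shatter coefficient $\mathsf S$ on $2n$ points, then with probability at least $1-8\mathsf Se^{-z}$ all its members satisfy
$$|P_n(A)-P(A)|\le2\sqrt{P(A)z/n}+4z/n.$$
For half-spaces and differences of two half-spaces, $\log\mathsf S=O(d\log N)$ by Sauer's lemma. So, simultaneously for these sets,
$$|P_n(A)-P(A)|=O_p\Big(\sqrt{P(A)\,d\log N/n}+d\log N/n\Big).\tag{3}$$
This settles (B) and (N). In (H) and (E) it bounds the relative error by $O_p(\sqrt{d/k})$ when $P(H)\ge p\log N$. We treat the other half-spaces by chaining.

Take $\mu=0$, and put $K=\kappa_\gamma(\log N)$ and $\ell=1+\log K$. Then $\ell=O(1)$ in (H) and $\ell=O(\log\log n)$ in (E). For $q=2^ip/8\le p\log N$, $i\ge0$, let $\mathcal H_q$ be the set of half-spaces with $q\le P(H)\le2q$. Put $\sigma=q^{-\gamma}$, and let $1/\log N\le\tau\le1$.

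Consider $H=\{x:u^Tx\ge y\}\in\mathcal H_q$ with $\|u\|=1$. By (2), $y=b_u+a_uh_\gamma(s)$ with $|s-\log(1/q)|\le1$, and so $|y|\le C\sigma K$. Since $q^\beta\le\tau$ for large $N$, (2) also gives, for $\tau\le c$,
$$\mathbb P(|u^TX-y|\le2\tau\sigma)\le C\tau q.$$
Applying (2) at $s=\log(1/(\tau q))\le\log N$ gives
$$\mathbb P(|v^TX|>C\sigma K\tau^{-\gamma})\le C\tau q,\qquad\|v\|\le1.$$
Suppose that $H'\in\mathcal H_q$ has parameters with $\|u-u'\|\le\tau^{1+\gamma}/(CK)$ and $|y-y'|\le\tau\sigma$. The last two displays imply $P(H\triangle H')\le C\tau q$. For $\tau>c$ this bound is trivial.

The unit ball of any norm is covered by $(3/t)^d$ balls of radius $t\le1$. Hence $\mathcal H_q$ has a $C\tau q$-net, for the distance $P(H\triangle H')$, whose log-cardinality is at most $Cd(\ell+\log(1/\tau))$.

Use these nets with $\tau=2^{-j}$, $0\le j\le J=\lfloor\log_2\log N\rfloor$. Let $H_j$ be the net point for $H$, and let $H_{-1}=\emptyset$. Put $m_{ij}=zd(\ell+i+j)$. Bernstein's inequality and a union bound show that, for all $i$, $j$ and $H$,
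$$|(P_n-P)(H_j)-(P_n-P)(H_{j-1})|\le C\Big(\sqrt{2^{-j}q\,m_{ij}/n}+m_{ij}/n\Big).$$
The exceptional probability is at most $2\sum_{i,j}e^{Cd(\ell+j)-m_{ij}}$, which tends to zero as $z\to\infty$, uniformly in $n$.

Sum over $j$, and apply (3) to $H\setminus H_J$ and $H_J\setminus H$, whose probabilities are $O(q/\log N)$. Divide by $q$ and use $\ell,i,J=O(\log N)$. This gives
$$\Delta=O_p\big(\sqrt{d\ell/k}+d\log^2N/k\big).$$
The first term is $O(p_n^\beta)$. The second is smaller, because $k/d$ exceeds a positive power of $N$. ∎

**Proof of Theorem 2.** Consider first (H), (E) and (B). Since
$$h_\gamma(s_0+s)=h_\gamma(s_0)+e^{\gamma s_0}h_\gamma(s),$$
condition (2), with $s_0=\log(1/p)$, implies (1) with $\eta=O(p^\beta)$.

In (H) and (B), condition on $X_1,\dots,X_{d+1}$ and put $n'=n-d-1\sim n$. The variables $S_U(Y_j)$ are uniform order statistics. By (2), for $j=k_0,2k_0,4k_0$,
$$Y_j=b+a\,h_\gamma\big(\log(n'/j)+O_p(k_0^{-1/2}+(k_0/n)^\beta)\big),$$
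with $a>0$ and $b$ not depending on $j$. Hence $\hat\gamma-\gamma=O_p(n^{-\beta/(2\beta+1)})$. In all three cases, Lemma 1 and the orders of $\kappa_\gamma$ and $w_\gamma$ now give $E=O_p(r_n)$.

In (N), affine invariance lets us assume that $P$ has a density $e^{-V}$ as in the definition. Let $|u|=1$, let $e^{-v}$ be the density of $u^TX$, and put
$$\Lambda(y)=-\log S_u(y)=-\log\int_0^\infty e^{-v(y+t)}dt.$$
Marginals of log-concave functions are log-concave (Prékopa's theorem), and mixtures of log-convex functions are log-convex (Hölder's inequality). Hence $1\le v''\le M$ and $0\le\Lambda''\le M$ in the weak sense.

Let $y^*$ be the mode of $u^TX$. For $y\ge y^*$, the bounds on $v''$ give
$$\Lambda'(y)\ge v'(y)\ge y-y^*,\qquad\Lambda(y)\le C+M(y-y^*)^2.$$
Define $b_u$ by $S_u(b_u)=p$, and let $a_u=1/\Lambda'(b_u)$. Then $a_u^2\le C/\log n$, and
$$|\Lambda(b_u+a_us)-\Lambda(b_u)-s|\le Cs^2/\log n.$$
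So (1) holds with $\gamma=0$ and $\eta=O(L/\log n)$. As $L\asymp\log(1/(n\delta_n))$, Lemma 1 gives $E=O_p(r_n)$. In every case Theorem 1 completes the proof. ∎

For Theorem 3 we use the standard reduction to testing; see Tsybakov (2009), Chapter 2. Write $D_j$ for the depth under $P_j$, and KL for the Kullback–Leibler divergence.

**Lemma 2.** *Let $m\ge2$ and $n\,\mathrm{KL}(P_j,P_0)\le\frac1{10}\log m$ for $1\le j\le m$. Suppose that for all distinct $i,j\ge1$ there is a point $x$ with*
$$D_i(x)\wedge D_j(x)\ge\delta,\qquad|\log(D_i(x)/D_j(x))|\ge\nu.$$
*Then every estimator has $\mathcal L_\delta\ge(\nu\wedge1)/4$ with probability at least $1/4$ under some $P_j$, $j\ge1$.*

*Proof.* The events that the loss with respect to $D_j$ is below $(\nu\wedge1)/4$ are disjoint. For $m\ge4$, apply Fano's inequality. For $m\le3$, Pinsker's inequality shows that the $n$-fold products of $P_1$ and $P_2$ are within $1/2$ in total variation. ∎

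**Proof of Theorem 3.** Write $\delta=\delta_n$. The term of $r_n$ that involves $\delta$ decreases in $\delta$ and tends to zero at the largest permitted $\delta$. In (B) this uses $|\gamma|<1/2$. Increasing $\delta$ can only decrease the loss. We may therefore assume that this term is below a small constant.

Below, $c_1$ is a small constant, and the constants in upper bounds do not depend on it. For large $M$, (2) is trivial when $s$ is bounded, so we verify it only for large $s$. Let $Z$ be standard normal in $\mathbb R^d$, and let $\bar\Phi$ be the standard normal tail function.

***Case (H).*** It suffices to treat the two terms of $r_n$ separately. Let $1/\alpha$ be an interior point of $I$. Let $T$ be independent of $Z$, with $\mathbb P(T>t)=t^{-\alpha}$ for $t\ge1$. Let $P_0$ be the law of $TZ$.

*First term.* Put $p=p_n\wedge1$, $t_0=p^{-1/\alpha}$ and $\epsilon=c_1p^\beta$. Choose $m\ge\max(2,e^{cd})$ unit vectors with $v_i^Tv_j\le1/2$ for $i\ne j$. Let $P_j$ be the law of
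$$T\,(Z+\epsilon v_j1\{T>t_0\}).$$
Conditioning on $T$ gives $n\,\mathrm{KL}(P_j,P_0)\le np\epsilon^2/2\le c_1^2d/2$, as Lemma 2 requires.

Let $|u|=1$, $\theta=\epsilon u^Tv_j$ and $\psi(\theta)=\mathbb E(Z_1+\theta)_+^\alpha$. Under $P_j$, for $y>0$,
$$S_u(y)-\frac{\psi(\theta)}{y^{\alpha}}=\int_1^{t_0}\big[\bar\Phi(\tfrac yt)-\bar\Phi(\tfrac yt-\theta)\big]\frac{\alpha\,dt}{t^{\alpha+1}}-\int_0^1\bar\Phi(\tfrac yt-\theta)\frac{\alpha\,dt}{t^{\alpha+1}}.$$
The bracket is $O(\epsilon(t/y)^{\alpha(1+\beta)})$, and $\bar\Phi(y/t-\theta)=O((t/y)^{\alpha(1+\beta)})$. Since $\epsilon t_0^{\alpha\beta}=c_1$,
$$S_u(y)=\psi(\theta)y^{-\alpha}\big(1+O(y^{-\alpha\beta})\big).\tag{4}$$
Thus (2) holds, with $M$ independent of $d$.

Take $x=yv_i$, where $y=Kt_0$ and $K$ is a large constant. On $[-1,1]$, the derivative of $\log\psi$ lies between two positive constants. So for small $c_1$ we have $\psi(\epsilon t)t^{-\alpha}\ge\psi(\epsilon)$ for $1/2\le t\le1$, and $2^\alpha\psi(-\epsilon)\ge\psi(\epsilon)$. Apply (4) at $u^Tx$ if $u^Tv_i\ge1/2$, and at $y/2$ otherwise. This gives
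$$D_i(x)\ge\psi(\epsilon)y^{-\alpha}\big(1-O(y^{-\alpha\beta})\big).$$
For $j\ne i$, the direction $u=v_i$ gives
$$D_j(x)\le\psi(\epsilon/2)y^{-\alpha}\big(1+O(y^{-\alpha\beta})\big).$$
Here $y^{-\alpha\beta}=K^{-\alpha\beta}\epsilon/c_1$. So for large $K$, $\log(D_i(x)/D_j(x))\ge c\epsilon$. By (4), both depths are at least $cp\ge\delta$. Lemma 2 applies.

*Second term.* We adapt the two-point construction of Hall and Welsh (1984). Now put $p=n^{-1/(2\beta+1)}$, $t_0=p^{-1/\alpha}$, $\epsilon=c_1p^\beta$ and $\alpha'=\alpha+\epsilon$. Let $\mathbb P(T'>t)$ equal $t^{-\alpha}$ on $[1,t_0]$ and $t_0^\epsilon t^{-\alpha'}$ beyond $t_0$. Let $P_1=P_0$, and let $P_2$ be the law of $T'Z$. Then $n\,\mathrm{KL}(P_2,P_0)\le Cnp\epsilon^2=Cc_1^2$.

On $[1,t_0]$,
$$1-(t/t_0)^\epsilon\le\epsilon\log(t_0/t)\le Ct^{-\alpha'\beta}.$$
It follows that $\mathbb P(T'>t)=t_0^\epsilon t^{-\alpha'}(1+O(t^{-\alpha'\beta}))$ for all $t>0$. Conditioning on $Z$ gives, under $P_2$,
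$$S_u(y)=t_0^\epsilon\,y^{-\alpha'}\,\mathbb E(Z_1)_+^{\alpha'}\,\big(1+O(y^{-\alpha'\beta})\big),$$
so $P_2$ is in the class. Both laws are spherical, so their depth at $x$ is $S_u(|x|)$. At a point with $D_1(x)=2\delta$,
$$\log(D_1(x)/D_2(x))=\epsilon\log(|x|/t_0)+O(\epsilon+\delta^\beta)\asymp\epsilon\log(1/\delta).$$
This is small, so $D_2(x)\ge\delta$, and Lemma 2 applies.

***Case (E).*** Let $P_0$ be the law of $\sqrt{2T}Z$, with $T$ standard exponential. Its unit projections have moment generating function $1/(1-z^2)$ and tail $e^{-y}/2$ for $y\ge0$. Its density satisfies
$$f_0(x)=e^{-|x|}\int_0^\infty(4\pi t)^{-d/2}e^{-(t-|x|/2)^2/t}dt\ge c\,(1+|x|)^{-(d-1)/2}e^{-|x|}.$$
Also $\mathbb Ee^{2|X|/3}<\infty$ under $P_0$, because $|X|\le T+|Z|^2/2$.

Put $p=p_n$, $\ell=\log(1/p)$, $\epsilon=c_1p^\beta$ and $\lambda=\epsilon p$. For a unit vector $v$, let $Y$ have the uniform density $g_v$ on the cylinder
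$$\{x:\ \ell\le v^Tx\le\ell+1,\ |x-(v^Tx)v|\le\sqrt\ell\}.$$
Then $|Y|\le\ell+2$. Let $P_v$ have the density
$$f_v=(1-\lambda)\sum_{j\ge0}\lambda^jf_0^{*(j+1)}*g_v^{*j}.\tag{5}$$
As in the Cramér–Lundberg theory, this geometric sum has nearly exact exponential tails, as we now check.

*Membership in the class.* Let $|u|=1$ and $\phi_u(z)=\mathbb Ee^{zu^TY}$. Under $P_v$, the moment generating function of $u^TX$ is
$$m_u(z)=\frac{1-\lambda}{1-z^2-\lambda\phi_u(z)}.$$
On the strip $0\le\operatorname{Re}z\le1+\beta$,
$$|\lambda\phi_u(z)|\le\lambda e^{(\ell+2)(1+\beta)}\le Cc_1.$$
By Rouché's theorem, the denominator has exactly one zero $z_u$ in the strip, and it is simple. A sign change shows that $z_u\in(0,1)$. Put $e_u=\lambda\phi_u(z_u)=1-z_u^2$, so that $e_u\le C\epsilon$.

Use the inversion formula $S_u(y)=(2\pi i)^{-1}\int m_u(z)e^{-zy}z^{-1}dz$, and move the line of integration from $\operatorname{Re}z=z_u/2$ to $\operatorname{Re}z=1+\beta$. For $y\ge0$ this gives
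$$S_u(y)=c_ue^{-z_uy}+O(e^{-(1+\beta)y}),\tag{6}$$
where
$$c_u=\frac{1-\lambda}{z_u(2z_u+\lambda\phi_u'(z_u))}=\tfrac12+O(\lambda+\ell e_u).$$
Hence (2) holds with $\gamma=0$.

*Divergence.* Write $\|g\|_0^2=\int g^2/f_0$. The lower bound on $f_0$ gives
$$\|g_v(\cdot-x)\|_0\le Ce^{\ell/2+2|x|/3}.$$
Each convolution with $j\ge1$ in (5) is a mixture of shifts of $g_v$. By Minkowski's inequality,
$$\|f_v-f_0\|_0\le\lambda+C\lambda e^{\ell/2}\sum_{j\ge1}(C\lambda e^{2\ell/3})^{j-1}\le C\lambda e^{\ell/2}.$$
Since KL is at most the chi-squared divergence,
$$n\,\mathrm{KL}(P_v,P_0)\le Cn\epsilon^2p=Cc_1^2\log\log n.$$
As $d\ge2$, there are $m\ge\ell^{1/4}$ unit vectors with $v_i^Tv_j\le1-\ell^{-1/2}$ for $i\neq j$. The laws $P_j=P_{v_j}$ then satisfy the divergence condition of Lemma 2.

*Separation.* Take $x=yv_i$, where $e^{-y}/2=2\delta$. Then $y-\ell\ge cy$, and $\epsilon y\asymp r_n$ is small. By (5), $D_j(x)\ge(1-\lambda)2\delta\ge\delta$ for every $j$.

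Let $j\ne i$ and $u=v_i$. Under $P_j$ the cylinder satisfies $u^TY\le\ell+2-\sqrt\ell/2$, so $e_u=o(\epsilon)$. By (6),
$$D_j(x)\le\tfrac12e^{-y}(1+o(\epsilon y)).$$

Now work under $P_i$. If $u^Tv_i\le1-1/\ell$, the first term of (5) gives
$$S_u(u^Tx)\ge\tfrac12(1-\lambda)e^{-y}(1+y/\ell),$$
and $1/\ell\ge\epsilon$. If $u^Tv_i>1-1/\ell$, then $u^TY\ge\ell-3$. The unit projections of $f_0*f_0$ have tail $(2+t)e^{-t}/4$ for $t\ge0$. So the first two terms of (5) give
$$S_u(u^Tx)\ge S_u(y)\ge\tfrac12(1-\lambda)e^{-y}\big(1+c\epsilon(y-\ell)\big).$$
Thus $\log(D_i(x)/D_j(x))\ge c\epsilon y$, and Lemma 2 applies.

***Case (B).*** We dent the boundary of the support, as is usual in support estimation [Härdle, Park and Tsybakov (1995)]. The density near the dent must then be corrected so that (2) holds in every direction.

Write $g=|\gamma|$, $\alpha=1/g$ and $\lambda=\alpha-(d-1)/2$. The assumption on $\gamma$ says that $\lambda>2$. Fix an integer $l\ge\max(1,\beta/g)$. All our distributions are laws of $e^{-W}\Theta$. Here $\Theta$ has the uniform law $\sigma$ on the unit sphere, and $W\ge0$ has conditional distribution function $F_\theta$ given $\Theta=\theta$. For $|u|=1$,
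$$\Pi_u(t):=S_u(e^{-t})=\int_{u^T\theta>0}F_\theta(t+\log u^T\theta)\,d\sigma(\theta).\tag{7}$$

*The reference law.* The density of $-\log u^T\Theta$ is $x^{(d-3)/2}$ times a smooth positive function on $[0,\infty)$. So the function $w_+^{\lambda+j}$, inserted in (7), gives $t^{\alpha+j}$ times a smooth positive function. Hence there are unique constants $f_0^\circ=1,f_1^\circ,\dots,f_{l-1}^\circ$ and $c^\circ>0$ such that $F^\circ(w)=\sum_{j<l}f_j^\circ w_+^{\lambda+j}$ gives
$$\Pi^\circ(t)=c^\circ(1-e^{-t})^\alpha(1+O(t^l)).\tag{8}$$
Use this $F^\circ$ on a small fixed interval $[0,w_0]$, and extend it to an absolutely continuous distribution function. This defines $P_0$. Note that $(\log\Pi^\circ)'(t)\sim\alpha/t$ as $t\downarrow0$.

*The dent.* Let $v$ be a unit vector and $\rho>0$. For $z\perp v$, put $\theta(z)=(v+\rho z)/|v+\rho z|$. Fix a smooth radial function $\phi$ with values in $[0,1]$, equal to $1$ for $|z|\le1/2$ and to $0$ for $|z|\ge1$. For $|\xi|\le5$ and $|z|\le10$, let
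$$G_\xi(z)=\epsilon\phi(z)-\rho^{-2}\log\big(\theta(\xi)^T\theta(z)\big).$$
For the moment, $\rho$ and $\epsilon\ge0$ are free parameters near zero. The function $G$ is smooth in $(z,\xi,\rho,\epsilon)$ and equals $|z-\xi|^2/2$ at $\rho=\epsilon=0$. So $G_\xi$ is strictly convex, with a minimum $\tau_\xi\in[0,\epsilon]$ at a point $z_\xi$. The map $\xi\mapsto z_\xi$ is a diffeomorphism close to the identity.

By Taylor's formula, $G_\xi(z)-\tau_\xi=|A(z-z_\xi)|^2$, where the matrix $A$ is smooth in all variables and close to $2^{-1/2}$ times the identity. Substitute $A(z-z_\xi)=\sqrt\tau\,\zeta$. For smooth $f$ and $0<\tau\le3$, we obtain
$$\rho^{2\lambda}\!\int f(z)\big(\tau_\xi+\tau-G_\xi(z)\big)_+^{\lambda+j}d\sigma(\theta(z))=\rho^{2\alpha}\tau^{\alpha+j}\!\int(f\mathsf J)(\sqrt\tau\zeta)(1-|\zeta|^2)_+^{\lambda+j}d\zeta .$$
On the right, $f$ is written in the new coordinates, and $\mathsf J$ is a smooth positive Jacobian factor.

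The last integral is a smooth even function of $\sqrt\tau$. Its Taylor coefficients involve $f$ only through its derivatives at $z_\xi$. The constant coefficient is a positive multiple of $f(z_\xi)$. Matching powers of $\tau$ one at a time therefore determines unique smooth functions $f_0=1,f_1,\dots,f_{l-1}$ and $c_\xi>0$ with the following property. The functions
$$\tilde F_{\theta(z)}(\rho^2t)=\rho^{2\lambda}\sum_{j<l}f_j(z)\big(t-\epsilon\phi(z)\big)_+^{\lambda+j},$$
inserted in (7) with $u=\theta(\xi)$, give
$$\Pi_u\big(\rho^2(\tau_\xi+\tau)\big)=c_\xi(1-e^{-\rho^2\tau})^\alpha(1+\tau^l\mathsf e).\tag{9}$$
Here $f_j$, $c_\xi$ and $\mathsf e$ are smooth in all their variables, including $\sqrt\tau$, $\rho$ and $\epsilon$.

For $\epsilon=0$, uniqueness and (8) give $f_j=\rho^{2j}f_j^\circ$, $c_\xi=c^\circ$ and $\mathsf e=O(\rho^{2l})$. Hence in general
$$f_j=\rho^{2j}f_j^\circ+O(\epsilon),\qquad c_\xi=c^\circ+O(\epsilon),\qquad\mathsf e=O(\rho^{2l}+\epsilon).$$
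The recursion is local. So $f_j=\rho^{2j}f_j^\circ$ on $|z|<1/2$ and on $|z|>1$, where $\phi$ is constant.

Now put $p=p_n$, $\rho=p^{g/2}$ and $\epsilon=c_1p^\beta$. Let $\chi$ be a smooth cutoff, equal to $1$ on $[0,3]$ and to $0$ on $[4,\infty)$. Define $P_v$ by
$$F_\theta(w)=F^\circ(w)+\chi(w/\rho^2)\big(\tilde F_\theta(w)-F^\circ(w)\big)$$
for $\theta=\theta(z)$ with $|z|\le1$, and by $F_\theta=F^\circ$ elsewhere. Since $\lambda>2$,
$$|F_\theta'(w)-(F^\circ)'(w)|\le C\epsilon\rho^2w^{\lambda-2},\qquad0<w\le4\rho^2.\tag{10}$$
The function $F_\theta$ is nondecreasing. On $[0,3\rho^2]$ the term $j=0$ dominates its derivative, and on $[3\rho^2,4\rho^2]$ we can use (10). Integrating (10) shows that $F_\theta(w)$ lies between $F^\circ(w-C\epsilon\rho^2)$ and $F^\circ(w+C\epsilon\rho^2)$. Thus
$$\Pi^\circ(t-C\epsilon\rho^2)\le\Pi_u(t)\le\Pi^\circ(t+C\epsilon\rho^2).\tag{11}$$

*Membership in the class.* If $u=\theta(\xi)$ with $|\xi|\le5$, put $t_u=\rho^2\tau_\xi$ and $c_u=c_\xi$. For other $u$, put $t_u=0$ and $c_u=c^\circ$; in those directions $\Pi_u=\Pi^\circ$ on $[0,3\rho^2]$. We claim that, for $0<t\le w_0/2$,
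$$\Pi_u(t_u+t)=c_u(1-e^{-t})^\alpha\big(1+O(t^{\beta/g})\big).\tag{12}$$
For $t\le2\rho^2$, the relative error is $O(t^l+\epsilon(t/\rho^2)^l)$ by (8) and (9). For $t>2\rho^2$, it is $O(t^l+\epsilon)$ by (8) and (11). Both are $O(t^{\beta/g})$, because $\epsilon\le\rho^{2\beta/g}$ and $l\ge\beta/g$.

If $c_u(1-e^{-t})^\alpha=e^{-s}$, then $e^{-t_u-t}=e^{-t_u}(1-c_u^{-g}e^{\gamma s})$ and $t^{\beta/g}\asymp e^{-\beta s}$. So (12) gives (2).

*Divergence.* By (10) and the chi-squared bound,
$$\mathrm{KL}(P_v,P_0)\le C\rho^{d-1}\epsilon^2\rho^4\int_0^{4\rho^2}w^{\lambda-3}dw\le C\epsilon^2\rho^{2\alpha}=C\epsilon^2p.$$
Hence $n\,\mathrm{KL}(P_v,P_0)\le Cc_1^2\log n$. Choose $m\ge c/\rho$ unit vectors $v_j$ at mutual distance at least $3\rho$. As $\log m\ge c\log n$, the laws $P_j=P_{v_j}$ satisfy the divergence condition of Lemma 2.

*Separation.* Take $x=e^{-t}v_i$, where $\Pi^\circ(t)=2\delta$. Then $t\asymp\delta^g=o(\rho^2)$, and $\epsilon\rho^2/t\asymp r_n$ is small. By (11), $D_j(x)\ge\delta$ for every $j$.

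Under $P_i$, the integral (7) with $u=v_i$ involves only $|z|<1/2$. Therefore
$$D_i(x)\le\Pi^\circ(t-\epsilon\rho^2).$$
Under $P_j$, $j\ne i$, there are two kinds of direction. If $|u-v_i|\le\rho$, the integral (7) avoids the dent, and $S_u(u^Tx)\ge\Pi_u(t)=\Pi^\circ(t)$. If $|u-v_i|>\rho$, then $u^Tx\le e^{-t-\rho^2/2}$, and (11) again gives $S_u(u^Tx)\ge\Pi^\circ(t)$. Hence
$$\log(D_j(x)/D_i(x))\ge c\epsilon\rho^2/t,$$
and Lemma 2 applies.

***Case (N).*** Let $P_0=P_1$ be standard normal, and define $y_0$ by $\bar\Phi(y_0)=1/(40n)$. Let $P_2$ have density $B^{-1}\exp(-(x_1-y_0)_+^2/2)$ with respect to $P_0$. Then $P_2\in\mathcal N_d(2)$ and $1-1/(40n)\le B\le1$. So
$$n\,\mathrm{KL}(P_2,P_0)\le-n\log B\le\tfrac1{20}<\tfrac1{10}\log2.$$

Define $y$ by $\bar\Phi(y)=15\delta$, and put $t=y-y_0$. The normal hazard rate is of order $\sqrt{\log n}$ on $[y_0,y]$. Hence $t>0$ and $t^2\asymp r_n$, and we may assume $t\le1$.

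At $x=(y,0,\dots,0)$ we have $D_1(x)=\bar\Phi(y)$ and
$$D_2(x)\le B^{-1}e^{-t^2/2}\bar\Phi(y).$$
Every half-space containing $x$ has $P_0$-probability at least $\bar\Phi(y)$. The density of $P_2$ with respect to $P_0$ is at least $e^{-2}$ on $\{x_1\le y+1\}$. So
$$D_2(x)\ge e^{-2}\big(\bar\Phi(y)-\bar\Phi(y+1)\big)\ge\delta.$$
Since $t^2\ge c/\log n$, we get $\log(D_1(x)/D_2(x))\ge cr_n$. Lemma 2 completes the proof. ∎
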